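\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\LG}{\mathfrak{L}_G}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Derivations of free semigroupoid algebras]{Derivations of free semigroupoid algebras and the optimal norm estimates}
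\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\AG$ and $\LG$ be the tensor algebra and the free semigroupoid algebra of an arbitrary directed graph $G$.
We prove the in-tree conjecture of Huang and Ma with the best constant $1$, which completes the classification of the graphs with $H^1(\AG,\LG)=0$.
The same graphs are characterized by $H^1(\LG,\LG)=0$, and their derivations are automatically bounded.

We also compute the least constant $K(G)$ such that every bounded derivation $\delta$ is implemented by an operator of norm at most $K(G)\|\delta\|$.
It equals $(n+1)/2$ for every generalized fruit tree whose underlying tree has alternating number $n\geq1$, and it equals $1/2$ for every nontrivial strongly connected graph other than a circle.

Finally, we determine the graphs for which every derivation on $\AG$ is inner.
In particular, the non-commutative disc algebras have no outer derivations.
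\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}
The paths of a directed graph $G$ act by concatenation on the Hilbert space which they span.
The weak-operator closed algebra generated by this action is the {\sl free semigroupoid algebra} $\LG$ of Kribs and Power \cite{KP04}, and the norm-closed one is the {\sl tensor algebra} $\AG$.
Graphs with one vertex give Popescu's non-commutative analytic Toeplitz algebras and disc algebras, see \cite{DP99,Pop89}.

By the theorems of Kadison and Sakai \cite{Kad66,Sak66} and of Christensen \cite{Chr77}, every derivation on a von Neumann algebra or a nest algebra has the form $\delta_T(A)=AT-TA$ with $T$ in the algebra.
One then asks how small $T$ can be.
Always $\|T\|\geq\frac12\|\delta_T\|$, and equality can be achieved in $B(\cH)$ by Stampfli \cite{Sta70} and in every von Neumann algebra by Zsid\'o \cite{Zsi73}.
For self-adjoint elements of a noncommutative unital $C^*$-algebra, Somerset \cite{Som93} identified the best constant as one half of a diameter attached to the primitive ideal space.

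Both questions make sense for graphs.
Let $K(G)$ be the least $C\geq0$ such that every bounded derivation $\delta\colon\AG\to\LG$ equals $\delta_T$ for some $T\in\LG$ with $\|T\|\leq C\|\delta\|$.
We put $K(G)=\infty$ if there is no such $C$.
Huang, Ma and Wei \cite{HMW24} proved that $H^1(\AG,\LG)=0$ when $G$ has one vertex.
Huang and Ma \cite{HM25} proved that $K(G)\leq1$ when $G$ is strongly connected.
They also introduced generalized fruit trees and the alternating number $A(G)$, both recalled in Section~\ref{sec pre}, and showed that (i) implies (iv) in the theorem below.
They proved the converse for finite graphs.
For infinite graphs they derived it from their conjecture that $K(G)$ is uniformly bounded over all in-trees \cite[Conjecture 1.3 and Theorem 1.4]{HM25}.
Our first result removes this hypothesis, as well as the assumption that the derivations are bounded.

\begin{theorem}\label{thm main}
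For a directed graph $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H^1(\AG,\LG)=0$;
\item $H^1(\LG,\LG)=0$;
\item every derivation from $\AG$ or from $\LG$ into $\LG$, bounded or not, is inner;
\item the connected components of $G$ that are not strongly connected are generalized fruit trees with uniformly bounded alternating numbers.
\end{enumerate}
\end{theorem}

The main step is an exact formula.
A generalized fruit tree $G$ is made from a possibly infinite oriented tree $G_t$ by attaching circles to some leaves, and $A(G_t)$ is the supremum of the number of changes of direction along a line in $G_t$.

\begin{theorem}\label{thm tree}
Let $G$ be a generalized fruit tree with underlying tree $G_t$.
If $1\leq A(G_t)\leq\infty$, then
\[
K(G)=\frac{A(G_t)+1}{2}.
\]
If $A(G_t)=0$, then $\frac12\leq K(G)\leq1$, and $K(G)=1$ when $G$ has an out-fruit.
\end{theorem}

An in-tree has alternating number at most $1$, so the conjecture holds with constant $1$ (Corollary~\ref{cor in-tree}).
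For comparison, the conditional induction in \cite[Section 6]{HM25} gives an upper bound exponential in $A(G_t)$, and the lower bound there is about $A(G_t)/4$.
The number $A(G_t)+1$ is the diameter of $G_t$ when each directed path counts as a single step, so Theorem~\ref{thm tree} is a non-self-adjoint counterpart of Somerset's formula.
The proof attaches a Stampfli center to each vertex lying on no circle and controls how these centers move along the tree.

For strongly connected graphs we replace the constant $1$ of \cite[Theorem 1.1]{HM25} by the smallest possible one, with circles as the only exceptions.
Here $\mathscr C_n$ is the $n$-circle graph.

\begin{theorem}\label{thm SC}
Let $G$ be a strongly connected directed graph.
\begin{enumerate}[(i)]
\item If $G$ is not a circle graph, then every derivation $\delta\colon\AG\to\LG$ equals $\delta_T$ for some $T\in\LG$ with $\|T\|=\frac12\|\delta\|$.
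\item We have $K(\mathscr C_n)\leq1-\frac1n$ for all $n$, $K(\mathscr C_n)>\frac12$ for $n\geq3$, and $K(\mathscr C_n)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus $K(G)$ is determined for every connected graph outside two families: the circles $\mathscr C_n$ with $n\geq3$, and the generalized fruit trees with $A(G_t)=0$ and no out-fruit.
For these it lies in $[\frac12,1]$, and we do not compute the individual values.

Huang and Ma also ask when every derivation from $\AG$ into itself is implemented by an element of $\AG$ \cite[Question 1.2]{HM25}.
Among connected graphs, they leave open the finite strongly connected ones with countably many edges, other than circles.
This includes the non-commutative disc algebra on two generators.
We prove for these algebras an analogue of Sakai's theorem on simple unital $C^*$-algebras \cite{Sak68}, and obtain the full answer.

\begin{theorem}\label{thm AG}
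Let $G$ be a directed graph.
Then $H^1(\AG,\AG)=0$ if and only if both of the following hold:
\begin{enumerate}[(i)]
\item each connected component of $G$ has finitely many vertices and is either strongly connected or a fruit tree with no in-fruit;
\item all but finitely many components are vertex graphs or copies of $\mathscr C_1$.
\end{enumerate}
In this case every derivation on $\AG$, bounded or not, is inner.
\end{theorem}

Section~\ref{sec pre} fixes notation and lists the results that we quote.
Section~\ref{sec aux} treats extension and automatic continuity of derivations.
Theorem~\ref{thm SC} is proved in Section~\ref{sec SC}, and Theorem~\ref{thm tree} in Section~\ref{sec tree}.
In Section~\ref{sec coh} we deduce Theorems~\ref{thm main} and~\ref{thm AG}.

\section{Preliminaries}\label{sec pre}
\subsection{Directed graphs}
We use the terminology of \cite{HM25}.
A directed graph $G=(\mathcal V,\mathcal E,s,r)$ may have any cardinality, and it is {\sl finite} if $\mathcal V$ is finite.
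A path $p$ has source $s(p)$, range $r(p)$ and length $\ell(p)$.
Vertices are paths of length zero, and $pq$ is defined when $s(p)=r(q)$.
We write $u\to v$ if there is a path from $u$ to $v$.
Then $v$ is a {\sl descendant} of $u$, and the two vertices are {\sl comparable}.
The graph is {\sl strongly connected} if $u\to v$ for all $u,v$.

A {\sl circle} at $v$ is a path of positive length from $v$ to $v$.
It is {\sl minimal} if it is not a product of two circles.
We call a vertex {\sl acyclic} if there is no circle at it.
The {\sl circle graph} $\mathscr C_n$ is the directed cycle on $n\geq1$ vertices, and the {\sl vertex graph} has one vertex and no edge.
Every other strongly connected graph has two distinct minimal circles at each vertex \cite[Section 2.1]{HM25}.

A {\sl line} is an undirected path with distinct vertices.
An interior vertex of a line is {\sl alternating} if the two adjacent edges of the line both enter it or both leave it.
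The {\sl alternating number} $A(G)$ is the supremum of the number of alternating vertices over all lines in $G$.

Let $G_t$ be an oriented tree, finite or infinite, with at least two vertices.
Let $V$ be a set of leaves of $G_t$ which is not the whole vertex set.
Attaching a separate circle graph, called a {\sl fruit}, at each vertex of $V$ produces a {\sl generalized fruit tree} $G$.
It is a {\sl fruit tree} if it is finite.
Exactly one edge joins a fruit to the rest of $G$.
We have an {\sl in-fruit} if this edge enters the fruit, and an {\sl out-fruit} otherwise.
The acyclic vertices of $G$ are the vertices of $G_t$ outside $V$, and no two vertices of $V$ are adjacent.
An {\sl in-tree} is a finite oriented tree in which some vertex is a descendant of all the others.

\subsection{The algebras}
The space $\cH_G$ has an orthonormal basis $\{\xi_p\}$ indexed by the paths.
Put $L_p\xi_q=\xi_{pq}$ and $R_p\xi_q=\xi_{qp}$, where undefined products give $0$.
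A {\sl polynomial} is a finite linear combination of the $L_p$.
The algebras $\AG$ and $\LG$ are the norm and weak-operator closures of the polynomials, and $\LG$ is the commutant of $\{R_p\}$ \cite[Theorem 4.2]{KP04}.

An operator $A\in\LG$ is determined by its {\sl Fourier coefficients} $\langle A\xi_{s(p)},\xi_p\rangle$.
On bounded sets, weak-operator convergence is the same as convergence of all coefficients.
Each coefficient of $AB$ is a finite sum of products of coefficients of $A$ and $B$.
We say that $A$ has {\sl order at least $n$} if its coefficients vanish on all paths of length less than $n$.

For a vertex $v$, let $\cH_v$ be the closed span of $\{\xi_p\colon s(p)=v\}$.
It reduces $\LG$, and we write $A_v=A|_{\cH_v}$.
If $p$ is a path from $u$ to $v$, then $R_p$ embeds $\cH_v$ isometrically in $\cH_u$.
Hence
\begin{equation}\label{eq norm}
\|A\|=\sup_{v}\|A_v\|,\qquad \|A_v\|\leq\|A_u\|\quad\text{if }u\to v.
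\end{equation}

The product $L_p^*L_q$ is $L_w$ if $q=pw$, is $L_w^*$ if $p=qw$, and is $0$ otherwise.
So if $\Omega$ is a set of paths with source $v$, none of which is a left factor of another, then
\begin{equation}\label{eq column}
\sum_{p\in\Omega}a_pL_p\in\AG,\qquad
\Big\|\sum_{p\in\Omega}a_pL_p\Big\|=\|a\|_2\qquad(a\in\ell^2(\Omega)).
\end{equation}
This applies to paths of a fixed length with source $v$.
If $v$ is acyclic, it applies to all paths with source $v$.

The compact group $\TT^{\mathcal E}$ acts on $\AG$ and $\LG$ by the unitarily implemented automorphisms $\gamma_g$ with $\gamma_g(L_e)=g_eL_e$ and $\gamma_g(L_v)=L_v$.
Integrating $\gamma_g(A)$ against products of Fej\'er kernels in finitely many coordinates gives a net of {\sl Fej\'er means} $\Sigma_\alpha(A)$.
Each $\Sigma_\alpha$ is a contractive Fourier multiplier, and $\Sigma_\alpha(A)$ has only finitely many nonzero coefficients on paths of positive length.
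The means converge to $A$ strongly, and in norm if $A\in\AG$.
For $F\subseteq\mathcal V$, put $L_F=\sum_{v\in F}L_v$.
The operators $\Sigma_\alpha(A)L_F$ with $F$ finite are polynomials of norm at most $\|A\|$ that converge strongly to $A$.

The norm $\|\delta_T\|$ is computed on $\AG$.
Since $\|\delta_{\gamma_g(T)}\|=\|\delta_T\|$, we have $\|\delta_{\Sigma_\alpha(T)}\|\leq\|\delta_T\|$.
Passing to a weak-operator cluster point, we see that
\begin{equation}\label{eq Fejer}
\dist(T,\CC I)\leq C\|\delta_T\|
\end{equation}
holds for all $T\in\LG$ as soon as it holds for all Fej\'er means.

\subsection{Known results}
As usual, $H^1(\mathcal A,\mathcal X)$ is the space of bounded derivations from $\mathcal A$ into $\mathcal X$ modulo the inner ones, which are the $\delta_T$ with $T\in\mathcal X$.

\begin{theorem}[Huang--Ma \cite{HM25}]\label{thm HM}
Let $G$ be a directed graph with connected components $G_\lambda$.
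\begin{enumerate}[(a)]
\item {\rm(Proposition 2.4)} For $F\subseteq\mathcal V$, let $G_F$ be the graph on $F$ whose edges are the paths of positive length that meet $F$ exactly at their two ends.
The natural map $L_F\LG L_F\to\mathfrak L_{G_F}$ is an isometric isomorphism which carries $L_F\AG L_F$ onto $\mathcal A_{G_F}$.
\item {\rm(Remark 3.2)} $\AG$ is the $c_0$-sum of the $\mathcal A_{G_\lambda}$, and $\LG$ is the $\ell^\infty$-sum of the $\mathfrak L_{G_\lambda}$.
A bounded derivation $\delta\colon\AG\to\LG$ is a product of derivations $\delta_\lambda\colon\mathcal A_{G_\lambda}\to\mathfrak L_{G_\lambda}$, and $\|\delta\|=\sup\|\delta_\lambda\|$.
\item {\rm(Proposition 4.1)} If $G$ is connected and is not a circle graph, then the center of $\LG$ is $\CC I$.
\item {\rm(Theorems 5.4 and 6.6)} If $G$ is strongly connected or is a finite fruit tree, then $H^1(\AG,\LG)=0$.
\item {\rm(Corollary 6.19)} In Theorem~\ref{thm main}, (i) implies (iv).
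\item {\rm(Lemma 5.7, Proposition 5.12, Corollary 6.15)} Let $G$ be connected.
The group $H^1(\AG,\AG)$ is nonzero if $G$ is infinite, and zero if $G$ is a circle graph.
If $G$ is not strongly connected, it is zero exactly when $G$ is a fruit tree with no in-fruit.
\end{enumerate}
\end{theorem}

The statement on circles in (f) is due to Duncan \cite{Dun05}.
By (b), we have $K(G)=\sup_\lambda K(G_\lambda)$.

\begin{theorem}[Stampfli \cite{Sta70}]\label{thm Stampfli}
Let $S$ be a bounded operator on a nonzero Hilbert space $\cK$.
There is a unique scalar $\mu$ minimizing $\|S-\mu I\|$, and
\[
\|S-\lambda I\|^2\geq\|S-\mu I\|^2+|\lambda-\mu|^2\qquad(\lambda\in\CC).
\]
The norm of $\delta_S$ on $B(\cK)$ is $2\|S-\mu I\|$.
\end{theorem}

We call $\mu$ the {\sl Stampfli center} of $S$.

\section{Extension and continuity of derivations}\label{sec aux}
\subsection{Extension to $\LG$}
The uniqueness part of the next proof adapts the Szeg\H{o}-type factorization of multi-Toeplitz operators, see \cite{Pop89}.

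\begin{proposition}\label{prop extension}
For every directed graph $G$, each bounded derivation from $\AG$ into $\LG$ extends uniquely to a bounded derivation on $\LG$, and the extension has the same norm.
Hence $H^1(\LG,\LG)\cong H^1(\AG,\LG)$.
\end{proposition}

\begin{proof}
{\bf Existence.}
Let $\delta\colon\AG\to\LG$ be a bounded derivation, $w$ a path, $v=s(w)$, and $A$ a polynomial.
By the Leibniz rule, $\delta(L_p)$ has order at least $\ell(p)-1$.
So only the homogeneous parts of $AL_v$ of degree at most $\ell(w)+1$ contribute to the coefficient of $\delta(AL_v)$ at $w$.
Each of them has norm at most $\|A\xi_v\|$ by \eqref{eq column}.
Since $\delta(A)L_v=\delta(AL_v)-A\delta(L_v)$, we get
\[
|\langle\delta(A)\xi_v,\xi_w\rangle|\leq(\ell(w)+2)\|\delta\|\|A\xi_v\|+\|A\delta(L_v)\xi_v\|.
\]
Therefore, if a bounded net of polynomials converges strongly to $B\in\LG$, then its image under $\delta$ has a weak-operator limit depending only on $B$.
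This defines a linear extension of norm $\|\delta\|$.
The Leibniz rule passes to the limit coefficient by coefficient.

{\bf Uniqueness.}
Let $\delta$ be a bounded derivation on $\LG$ that vanishes on $\AG$.
Since $\delta(A)L_v=\delta(AL_v)$, it suffices to show that $\delta(A)\xi_v=0$ when $A=AL_v$.
Let $C_n$ be obtained from $A$ by deleting its homogeneous parts of degree less than $n$.
By \eqref{eq column}, $\delta(C_n)=\delta(A)$.
The numbers $\varepsilon_n=\|C_n\xi_v\|$ tend to $0$, and we may assume that they are all positive.
For fixed $n$, put
\[
M=I+\varepsilon_n^{-1}C_n^*C_n,\qquad\zeta=M^{-1}\xi_v,\qquad\beta=\langle\zeta,\xi_v\rangle.
\]
Then $\zeta\in\cH_v$, and $(1+\varepsilon_n)^{-1}\leq\beta\leq1$ by the Cauchy--Schwarz inequality.

Let $p,q$ be paths with range $v$.
Since $C_n$ commutes with $R_p$ and $R_q$, the number $\langle MR_p\zeta,R_q\zeta\rangle$ vanishes unless one of $p,q$ is a right factor of the other.
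If $p=wq$, it equals $\langle MR_w\zeta,\zeta\rangle=\langle R_w\zeta,\xi_v\rangle$.
So it is $\beta$ for $p=q$ and $0$ otherwise.
Define $B_n\xi_p=R_p\zeta$ for all paths $p$.
For finitely supported $x$, we obtain
\[
\|B_nx\|^2+\varepsilon_n^{-1}\|C_nB_nx\|^2=\beta\|L_vx\|^2.
\]
Thus $B_n$ is a contraction and $\|C_nB_n\|\leq\varepsilon_n^{1/2}$.
It commutes with every $R_p$, so it lies in $\LG$.
Also $B_n\xi_v\to\xi_v$, because $\langle B_n\xi_v,\xi_v\rangle\to1$.
In the identity
\[
\delta(A)B_n\xi_v=\delta(C_nB_n)\xi_v-C_n\delta(B_n)\xi_v,
\]
the first term on the right tends to $0$, and the second is supported on paths of length at least $n$.
Hence $\delta(A)\xi_v=0$.
\end{proof}

\subsection{Automatic continuity}
For graphs with one vertex, the next proposition answers the question at the end of \cite[Section 3]{HMW24}.

\begin{proposition}\label{prop continuity}
Suppose each connected component of $G$ is strongly connected or a generalized fruit tree.
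Then every derivation $\delta$ from $\AG$ or $\LG$ into $\LG$ is bounded.
\end{proposition}

\begin{proof}
Let $\mathfrak S$ be the separating space of $\delta$, that is, the set of norm limits of images of null sequences.
We use the stability lemma of Jewell and Sinclair \cite{JS76}: if $\varphi$ and $\psi$ are bounded operators on the domain and the target, and $\delta\varphi-\psi\delta$ is bounded, then the norm closures of $\psi^n(\mathfrak S)$ are eventually constant.

Let $c$ be a circle at $v$, and let $\varphi,\psi$ be left multiplication by $L_c$.
Elements of the closure of $L_c^n\mathfrak S$ have order at least $n$.
So $L_c^n\mathfrak S=0$ for large $n$, and hence $L_v\mathfrak S=0$.
Right multiplication gives $\mathfrak SL_c^n=0$, and hence $\mathfrak SL_v=0$ by comparing coefficients.

If $u$ and $v$ are both acyclic, then $L_u\LG L_v$ has dimension at most one.
So $A\mapsto\delta(L_uAL_v)$ is bounded, and by the Leibniz rule so is $A\mapsto L_u\delta(A)L_v$.
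We conclude that $L_u\mathfrak SL_v=0$ for all vertices $u,v$.
Thus $\mathfrak S=0$, and the closed graph theorem applies.
\end{proof}

\section{Strongly connected graphs}\label{sec SC}
\subsection{A Stampfli formula}
We start with a sequence of circles that have no short periods.

\begin{lemma}\label{lem period}
Let $a,b$ be distinct minimal circles at $v$.
For $N\geq1$, put $c_N=(ab)^{N!}(ba)^{N!}$ and $W_N=L_{c_N}$.
Then $W_N^*L_pW_N=0$ whenever $1\leq\ell(p)\leq N$.
\end{lemma}

\begin{proof}
Otherwise $pc_N=c_Nq$ for some path $q$.
Then $c_N$, as a word in the edges, has period $\ell(p)$, and hence period $N!\,\ell(ab)$.
This gives $ab=ba$, which is impossible because neither of $a,b$ is a left factor of the other.
\end{proof}

We shall find every finite section of $T$ in a full matrix algebra inside $\AG^{**}$.
That such algebras can have large self-adjoint parts in singular representations is known from the work of Read \cite{Rea05} and of Dor-On and Linden \cite{DL18}.
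For the use of inner functions as peaking elements, see Martin and Shamovich \cite{MS23}.
The construction below does not depend on their results.

\begin{theorem}\label{thm formula}
Suppose $G$ is strongly connected and is not a circle graph.
Then $\|\delta_T\|=2\dist(T,\CC I)$ for every $T\in\LG$.
\end{theorem}

\begin{proof}
We need only prove \eqref{eq Fejer} with $C=\frac12$.
We may assume that $G$ is not the vertex graph and that $T$ is a Fej\'er mean.
Fix a vertex $v$, distinct minimal circles $a,b$ at $v$, and distinct paths $p_1,\ldots,p_m$ with source $v$.
Choose $N\geq1$ such that all the $L_{p_j}$ and $TL_{p_j}$ are polynomials of degree at most $N$.
Let $y_j$ be a path from $r(p_j)$ to $v$, and put
\[
z_j=c_Na^jby_j,\qquad\Theta=m^{-1/2}\sum_{j=1}^mL_{z_j}L_{p_j}.
\]
Since $L_a^*L_b=0$, the $L_{z_j}$ have orthogonal ranges.
Therefore
\begin{equation}\label{eq theta}
\Theta^*\Theta=L_v,\qquad L_v\Theta=\Theta,\qquad L_{z_j}^*\Theta=m^{-1/2}L_{p_j}.
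\end{equation}

Regard $\AG^{**}$ as the weak$^*$ closure of $\AG$ in the von Neumann algebra $B(\cH_G)^{**}$.
By the mean ergodic theorem, $\frac1n\sum_{k=1}^n\Theta^k$ converges weak$^*$ to an orthogonal projection $P\in\AG^{**}$ with $\Theta P=P$.
The vectors $\Theta^k\xi_v$ are orthonormal.
So a cluster point of the vector states at $n^{-1/2}\sum_{k=1}^n\Theta^k\xi_v$ takes the value $1$ at every power of $\Theta$, and hence at $P$.
In particular, $P\ne0$.

By Lemma~\ref{lem period}, $PL_pP=P\Theta^*L_p\Theta P=0$ for $1\leq\ell(p)\leq N$.
Consequently, if $p,q$ have source $v$ and length at most $N$, then
\begin{equation}\label{eq units}
PL_p^*L_qP=\begin{cases}P,&p=q,\\0,&p\ne q.\end{cases}
\end{equation}
So the elements $E_{ij}=L_{p_i}PL_{p_j}^*$ are matrix units spanning a $C^*$-algebra $\mathcal M\cong M_m(\CC)$.
By \eqref{eq theta}, $L_{p_j}P=m^{1/2}L_{z_j}^*P$.
Taking adjoints, we find that
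\[
E_{ij}=m^{1/2}L_{p_i}PL_{z_j}\in\AG^{**}.
\]
Let $Q=\sum_jE_{jj}$.
Then \eqref{eq units} gives $QTQ=\sum_{i,j}\langle T\xi_{p_j},\xi_{p_i}\rangle E_{ij}$.

By Goldstine's theorem, $\|YT-TY\|\leq\|\delta_T\|\|Y\|$ for all $Y\in\AG^{**}$.
Compressing by $Q$, we see that $\delta_{QTQ}$ has norm at most $\|\delta_T\|$ on $\mathcal M$.
By Theorem~\ref{thm Stampfli}, the compression of $T$ to the span of $\xi_{p_1},\ldots,\xi_{p_m}$ is within $\frac12\|\delta_T\|$ of a scalar.
Let the finite set of paths increase, and let $\lambda$ be a cluster point of these scalars.
Then $\|T_v-\lambda I\|\leq\frac12\|\delta_T\|$.
Finally, $\|T-\lambda I\|=\|T_v-\lambda I\|$ by \eqref{eq norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm SC}]
Part (i) follows from Proposition~\ref{prop continuity}, Theorem~\ref{thm HM}(d) and Theorem~\ref{thm formula}.

For (ii), let $G=\mathscr C_n$.
Restriction to one space $\cH_v\cong\CC^n\otimes H^2$ is isometric.
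It sends the vertices to the diagonal matrix units and the edges to $E_{12},\ldots,E_{n-1,n},zE_{n1}$.
This identifies $\LG$ with the functions in $M_n(H^\infty)$ that are upper triangular at $0$.
The algebra $\AG$ contains $zY$ for every constant matrix $Y$.
So the center of $\LG$ is $H^\infty I$, and testing on a countable dense set of such $Y$ gives, by Theorem~\ref{thm Stampfli},
\begin{equation}\label{eq circle}
\|\delta_T\|=2\operatorname*{ess\,sup}_{z\in\TT}\dist(T(z),\CC I).
\end{equation}
Let $\tr$ be the normalized trace.
Diagonalization shows that $\|Y-\tr(Y)I\|\leq2(1-\frac1n)$ for unitary $Y$, and by convexity the same holds for all contractions.
Hence $\|Y-\tr(Y)I\|\leq2(1-\frac1n)\dist(Y,\CC I)$ for every matrix $Y$.
It follows that $\|T-\tr(T)I\|\leq(1-\frac1n)\|\delta_T\|$.
With Theorem~\ref{thm HM}(d), this gives $K(\mathscr C_n)\leq1-\frac1n$.

For the lower bounds, let $0<t<1$, $\phi(z)=(t+z)/(1+tz)$ and $\omega=e^{2\pi i/n}$.
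Let $T$ be diagonal with entries $f_j(z)=(\phi(\omega^jz)-t)/z$.
Since $|f_j(z)+t\bar z|=1$ on $\TT$, \eqref{eq circle} gives $\|\delta_T\|\leq2$.
For $h\in H^\infty$, we have
\[
|f_j(z)-h(z)|=|\phi(\omega^jz)-(t+zh(z))|\quad\text{on }\TT,\qquad\|t+zh\|_\infty\geq t.
\]
Put $\theta=\frac\pi n\cdot\frac{1+t}{1-t}$.
As $|\phi'|\leq\frac{1+t}{1-t}$ on $\TT$, for each $z\in\TT$ every point of $\TT$ is within arc distance $\theta$ of some $\phi(\omega^jz)$.
Apply this to the point in the direction opposite to $t+zh(z)$.
If $\theta\leq\pi/2$, we get $\|T-hI\|^2\geq1+t^2+2t\cos\theta$ for every $h$, and so
\[
K(\mathscr C_n)\geq\tfrac12(1+t^2+2t\cos\theta)^{1/2}.
\]
The choice $t=\frac15$ is allowed for all $n\geq3$ and gives $K(\mathscr C_n)>\frac12$.
Letting $n\to\infty$ and then $t\to1$ gives the limit.
\end{proof}

\subsection{Derivations with values in $\AG$}

\begin{theorem}\label{thm Sakai}
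If $G$ is finite and strongly connected, then every derivation $\delta\colon\AG\to\AG$ equals $\delta_T$ for some $T\in\AG$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop continuity} and Theorem~\ref{thm HM}(d),(f), we may assume that $\delta=\delta_T$ with $T\in\LG$, and that each vertex has two distinct minimal circles.
For $u\ne v$, we have $L_uTL_v=\delta(L_u)L_v\in\AG$.
It remains to show that each $S=L_vTL_v$ lies in $\AG$.
The derivation $\delta_S$ preserves $L_v\AG L_v$.
By Theorem~\ref{thm HM}(a), we may therefore assume that $v$ is the only vertex.
Put $\tau(B)=\langle B\xi_v,\xi_v\rangle$, and subtract a scalar so that $\tau(S)=0$.

Let $\mathcal S$ be the linear span of all $L_p$ and $L_p^*$.
By Lemma~\ref{lem period}, each $B\in\mathcal S$ satisfies $W_N^*BW_N=\tau(B)I$ for large $N$.
So $W_N^*BW_N\to\tau(B)I$ in norm for every $B$ in the norm closure $\overline{\mathcal S}$.

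Let $x$ be a finitely supported unit vector, and let $X$ be the polynomial with $X\xi_v=x$.
Since $X^*X\in\mathcal S$, the polynomial $U=XW_m$ is an isometry for some $m$.
Moreover, $U\xi_v=R_{c_m}x$.
Hence
\[
S-U^*SU=U^*\delta_S(U)\in\overline{\mathcal S},\qquad\tau(S-U^*SU)=-\langle Sx,x\rangle.
\]
It follows that, in norm as $N\to\infty$,
\[
W_N^*SW_N=(UW_N)^*S(UW_N)-\langle Sx,x\rangle I+o(1).
\]
Let $\nu(B)$ be the largest point of the spectrum of $\operatorname{Re}B$.
For $\zeta\in\TT$, we get
\[
\limsup_{N\to\infty}\nu(\zeta W_N^*SW_N)\leq\nu(\zeta S)-\operatorname{Re}\langle\zeta Sx,x\rangle.
\]
The left side does not depend on $x$, and the infimum of the right side over $x$ is $0$.
Taking $\zeta=\pm1,\pm i$, we conclude that $\|W_N^*SW_N\|\to0$.
Thus $W_N^*\delta_S(W_N)=S-W_N^*SW_N$ converges to $S$ in norm.

The operator $\delta_S(W_N)\in\AG$ has order at least $\ell(c_N)$.
Its Fej\'er means are polynomials with the same property, and $W_N^*$ times such a polynomial is again a polynomial.
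So $W_N^*\delta_S(W_N)\in\AG$, and therefore $S\in\AG$.
\end{proof}

\section{Generalized fruit trees}\label{sec tree}
\subsection{Local centers}\label{subsec local}
In this subsection, $G$ is a finite fruit tree and $T$ is a polynomial with $\|\delta_T\|\leq1$.
For an acyclic vertex $v$, let $\mu_v$ be the Stampfli center of $T_v$, and put $\rho_v=\|T_v-\mu_vI\|$.
For $y\in\cH_v$, put $L(y)=\sum_p\langle y,\xi_p\rangle L_p$.
By \eqref{eq column}, $L(y)\in\AG$ and $\|L(y)\|=\|y\|$.

\begin{lemma}\label{lem centers}
If $v$ is acyclic, then $\rho_v\leq1$.
If $u,v$ are acyclic and $u\to v$, then
\[
|\mu_u-\mu_v|^2\leq\rho_u^2-\rho_v^2\leq1.
\]
\end{lemma}

\begin{proof}
Let $t=\langle T\xi_v,\xi_v\rangle$.
Since $L_v\cH_v=\CC\xi_v$, we have $\delta_T(L(y))\xi_v=ty-Ty$ for $y\in\cH_v$.
So $\rho_v\leq\|T_v-tI\|\leq1$.
If $u\to v$, then \eqref{eq norm} and Theorem~\ref{thm Stampfli} give $\rho_u^2\geq\|T_v-\mu_uI\|^2\geq\rho_v^2+|\mu_u-\mu_v|^2$.
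\end{proof}

The first assertion is the column argument used for out-trees in \cite[Proposition 6.25]{HM25}.
The next lemma is our main estimate.
It says that the same scalar $\mu_v$ also works against the direction of the edges, as long as no path branches off before $v$.
We write $yx^*$ for the rank-one operator $\langle\,\cdot\,,x\rangle y$.

\begin{lemma}\label{lem key}
Let $v$ be acyclic and $x\to v$.
If every descendant of $x$ is comparable with $v$, then $\|T_x-\mu_vI\|\leq1$.
\end{lemma}

\begin{proof}
We may assume that $x\ne v$.
Let $F$ be the set of descendants of $x$.
Replacing $G$ by $G_F$ and $T$ by $L_FTL_F$ changes neither $T_x$ nor $T_v$, and does not increase $\|\delta_T\|$, by Theorem~\ref{thm HM}(a).
So we assume that $F=\mathcal V$.
Then $\|A\|=\|A_x\|$ for all $A\in\AG$.

{\bf Step I. A supply of test operators.}
Let $D$ be the set of descendants of $v$, and let $C=\mathcal V\setminus D$.
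Every vertex of $C$ has $v$ as a descendant, and every path from $C$ to $D$ passes through $v$.
Put $\cK=\cH_v\oplus\ell^2(C)$, and let $\{\epsilon_u\}_{u\in C}$ be the standard basis of $\ell^2(C)$.
Let $q_u$ be the shortest path from $x$ to $u$.

If $x$ is acyclic, the paths with source $x$ are the $pq_v$ with $s(p)=v$ and the $q_u$ with $u\in C$.
This identifies $\cH_x$ with $\cK$, and we put $A(z)=A_x$ for $z\in\TT$.
Otherwise $x$ lies in an out-fruit.
If $c$ is the minimal circle at $x$, the paths with source $x$ are now the $pq_vc^k$ and the $q_uc^k$ with $k\geq0$.
This identifies $\cH_x$ with $\cK\otimes H^2$, and each $A\in\AG$ acts as multiplication by a norm continuous function $A(z)$.
In both cases $A\mapsto A(z)$ is a homomorphism into $B(\cK)$, and
\[
\|A\|=\max_{z\in\TT}\|A(z)\|,\qquad A(z)|_{\cH_v}=A_v.
\]
Fix $z_0\in\TT$ and put $S=T(z_0)$.
We must show that $\|S-\mu_vI\|\leq1$.

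Call $X\in B(\cK)$ {\sl admissible} if its range lies in $\cH_v$ and $X|_{\cH_v}=A_v$ for some $A\in\AG$.
For $u\in C$, choose a path $p_u$ from $u$ to $v$.
Then $L_{p_u}(z)=z^{k_u}\xi_v\epsilon_u^*$ for some $k_u\geq0$.
Given an admissible $X$, let
\[
\widetilde X=AL_D+\sum_{u\in C}z_0^{-k_u}L(X\epsilon_u)L_{p_u}\in\AG.
\]
For each $z\in\TT$, the operator $\widetilde X(z)$ is $X$ multiplied on the right by a diagonal unitary, and $\widetilde X(z_0)=X$.
So $\|\widetilde X\|=\|X\|$, and
\begin{equation}\label{eq test}
\|XS-SX\|\leq\|\delta_T(\widetilde X)\|\leq\|X\|.
\end{equation}

{\bf Step II. A Pythagorean inequality.}
Let $\xi\in\ell^2(C)$ be a unit vector, and put
\[
\beta=\langle S\xi,\xi\rangle,\qquad\eta=S\xi-\beta\xi,\qquad M=\beta I-T_v\in B(\cH_v).
\]
We claim that
\begin{equation}\label{eq pyth}
\|M\|^2+\|\eta\|^2\leq1.
\end{equation}
For admissible $X$ we have $(XS-SX)\xi=MX\xi+X\eta$.
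We shall choose a contraction $X$ for which the two terms add as if they were orthogonal.

For $n\geq|\mathcal V|$, let $\cK_n$ be the finite-dimensional span of the $\xi_p\in\cH_v$ with $\ell(p)\leq n$.
Choose a unit vector $g\in\cK_n$ such that $y=Mg$ has norm $m_n:=\|M|_{\cK_n}\|$.
Since $T$ is a polynomial, $y\in\cK_{N-1}$ for some $N>n$.

By an {\sl end} we mean an in-fruit or a sink, that is, a vertex emitting no edge.
All ends lie in $D$, and some end can be reached from every vertex.
For a sink $i$, let $f_i=\xi_p\in\cK_n$, where $p$ is the path from $v$ to $i$.
For an in-fruit $i$, let $f_i=\xi_p$, where $p$ is the path of length $N$ from $v$ into $i$.
Put $g_i=\langle g,f_i\rangle$ and $y_i=\langle y,f_i\rangle$.
Then
\begin{equation}\label{eq ends}
g_iMf_i=\theta_iy_if_i\quad\text{for some }\theta_i\in[0,1].
\end{equation}
Indeed, $g_i=y_i=0$ for an in-fruit.
For a sink, $Mf_i=\nu f_i$ with $|\nu|\leq m_n$, and the maximality of $g$ gives $m_n^2g_i=\langle Mg,Mf_i\rangle=\bar\nu y_i$.
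So we take $\theta_i=|\nu|^2/m_n^2$, or $\theta_i=0$ if $m_n=0$.

Say that the basis vector $\xi_p$ of $\cK$ lies over $r(p)$, and that $\epsilon_u$ lies over $u$.
Exactly one basis vector lies over each vertex $u$ outside the in-fruits, and we denote it by $\epsilon_u$ also when $u\in D$.
For each such $u$, choose an end $\sigma(u)$ reachable from $u$, with $\sigma(u)=\sigma(v)$ for all $u\in C$.
Write $\eta=\eta'+\sum_i\eta_i$, where $\eta'$ is the part over the in-fruits and $\eta_i$ is the part over $\sigma^{-1}(i)$.
Since $\xi\perp\eta$ and $\sigma$ is constant on $C$, the vector $\xi$ is orthogonal to every $\eta_i$.
Put $h_i=\eta_i/\|\eta_i\|$, or $h_i=0$ if $\eta_i=0$.

Let $Z$ be the sum of the operators $L_q(z_0)$ over all paths $q$ of length $N+1$ inside in-fruits.
It is a partial isometry whose initial space is spanned by the basis vectors over the in-fruits.
Its range is spanned by vectors $\xi_p$ with $\ell(p)>N$, so it is orthogonal to $g$, to $y$ and to every $f_i$.

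Choose $a_i\geq0$ and $b_i\in\CC$ such that
\[
a_i^2+|b_i|^2=1,\qquad b_i\overline{y_i}\geq0,\qquad
a_i|y_i|+|b_i|\|\eta_i\|=(|y_i|^2+\|\eta_i\|^2)^{1/2}.
\]
Let $\Delta$ be the diagonal operator that is $a_i$ on $f_i$, is $0$ on the range of $Z$, and is $1$ on the other basis vectors.
Define
\[
X=(\Delta g)\xi^*+\sum_ib_if_ih_i^*+Z.
\]
If $u\in D$ and $\sigma(u)=i$, then the path defining $f_i$ passes through $u$.
So $f_i\epsilon_u^*$ agrees on $\cH_v$ with some $L_q$.
This shows that $X$ is admissible.
Its summands have mutually orthogonal initial spaces, and hence
\[
XX^*\leq\Delta^2+\sum_i|b_i|^2f_if_i^*+ZZ^*=I.
\]
We have $X\xi=g-\sum_i(1-a_i)g_if_i$.
By \eqref{eq ends},
\[
MX\xi+X\eta=y+\sum_i\big(b_i\|\eta_i\|-(1-a_i)\theta_iy_i\big)f_i+Z\eta'.
\]
Since $1-(1-a_i)\theta_i\geq a_i$, the coefficient of this vector at $f_i$ has modulus at least $(|y_i|^2+\|\eta_i\|^2)^{1/2}$.
Its other coefficients are those of the disjointly supported vectors $y$ and $Z\eta'$.
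Now \eqref{eq test} gives
\[
1\geq\|y\|^2+\sum_i\|\eta_i\|^2+\|\eta'\|^2=m_n^2+\|\eta\|^2.
\]
Letting $n\to\infty$ proves \eqref{eq pyth}.

{\bf Step III. Conclusion.}
By Theorem~\ref{thm Stampfli}, $\|M\|^2\geq\rho_v^2+|\beta-\mu_v|^2$.
So \eqref{eq pyth} yields
\[
\|(S-\mu_vI)\xi\|^2=|\beta-\mu_v|^2+\|\eta\|^2\leq1-\rho_v^2.
\]
Thus $S-\mu_vI$ has norm at most $(1-\rho_v^2)^{1/2}$ on $\ell^2(C)$, and it has norm $\rho_v$ on $\cH_v$.
The Cauchy--Schwarz inequality gives $\|S-\mu_vI\|\leq1$.
\end{proof}

\subsection{Finite fruit trees}
Let $G$ be a finite fruit tree, and put
\[
\kappa=\max\{A(G_t)+1,2\},\qquad k=\lfloor\kappa/2\rfloor\geq1.
\]
For vertices $u,w$ of $G_t$, the alternating vertices cut the line from $u$ to $w$ into directed segments.
Let $d(u,w)\leq\kappa$ be the number of these segments, with $d(u,u)=0$.
The vertices are comparable exactly when $d(u,w)\leq1$.
The function $d(u,\cdot)$ is nondecreasing along lines starting at $u$.
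Hence each ball $B(u,j)=\{w\colon d(u,w)\leq j\}$ is connected.

\begin{lemma}\label{lem spine}
There is a directed path $\Pi$ in $G_t$, all of whose vertices are acyclic, that meets every ball $B(u,k)$.
If $\kappa$ is even, $\Pi$ can be taken to be a single vertex.
\end{lemma}

\begin{proof}
Suppose first that the balls of radius $k$ intersect pairwise.
By the Helly property of subtrees, they have a common vertex $x$.
If $x$ is acyclic, we are done.
Otherwise $x$ is a leaf, and its neighbor is acyclic and also lies in every ball of radius $k$.

Now suppose that $B(u,k)$ and $B(w,k)$ are disjoint.
Call the shortest line joining them a {\sl bridge}.
It is part of the line from $u$ to $w$, whose first $k$ segments lie in $B(u,k)$ and whose last $k$ segments lie in $B(w,k)$.
So $d(u,w)=\kappa=2k+1$, and the bridge lies in the middle segment.
Thus every bridge is directed and contains no leaf.

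Let $\Pi$ be a longest bridge, joining balls $B_1$ and $B_2$.
Suppose that a ball $B$ of radius $k$ misses $\Pi$, and let $x$ be the vertex of $\Pi$ nearest to $B$.
If $x$ is the endpoint in $B_1$, then $B$ and $B_2$ are disjoint and their bridge is longer than $\Pi$.
The other endpoint is excluded in the same way.
So $x$ is an interior vertex of $\Pi$, and $B,B_1,B_2$ are reached from $x$ through three distinct edges.
Two of these edges both enter $x$ or both leave $x$.
The corresponding bridge is not directed, a contradiction.
\end{proof}

\begin{proposition}\label{prop upper}
For every $T\in\LG$, we have $\dist(T,\CC I)\leq\frac\kappa2\|\delta_T\|$.
\end{proposition}

\begin{proof}
By the reduction for \eqref{eq Fejer} and scaling, it suffices to prove $\dist(T,\CC I)\leq\kappa/2$ when $T$ is a polynomial with $\|\delta_T\|\leq1$.
Let $\lambda$ and $R$ be the center and radius of the smallest closed disc containing $\{\mu_u\colon u\in\Pi\}$.
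Then $\lambda$ is a convex combination $\sum_ut_u\mu_u$ of points on the boundary of the disc.
Put $\Phi(s)=\sum_{\rho_u^2\leq s}t_u$.
By Lemma~\ref{lem centers},
\[
R^2=\frac12\sum_{u,w}t_ut_w|\mu_u-\mu_w|^2
\leq\frac12\sum_{u,w}t_ut_w|\rho_u^2-\rho_w^2|
=\int_0^1\Phi(1-\Phi)\,ds\leq\frac14.
\]
Since $R=0$ when $\kappa$ is even, we have $R\leq\kappa/2-k$ in all cases.

Let $\Gamma$ be the set of acyclic vertices in $\bigcup_{u\in\Pi}B(u,k-1)$.
It is connected, because the union is connected and only leaves have been removed.
Alternating vertices of lines in $G_t$ are acyclic, so Lemma~\ref{lem centers} gives $|\mu_u-\mu_v|\leq d(u,v)$ for acyclic $u,v$.
Therefore
\begin{equation}\label{eq gamma}
|\mu_v-\lambda|\leq k-1+R\leq\kappa/2-1\qquad(v\in\Gamma).
\end{equation}
Every vertex $w$ of $G_t$ is comparable with a vertex of $\Gamma$.
Indeed, choose $u\in\Pi$ with $d(u,w)\leq k$, and take the last alternating vertex on the line from $u$ to $w$, or $u$ itself if there is none.

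We claim that for each vertex $x$ of $G_t$ there is $v\in\Gamma$ with $\|T_x-\mu_vI\|\leq1$.
If $x$ is a descendant of some $v\in\Gamma$, this follows from \eqref{eq norm} and Lemma~\ref{lem centers}.
Otherwise there is a directed path in $G_t$ from $x$ to $\Gamma$, and we let $v$ be its first vertex in $\Gamma$.
Suppose that a descendant $w$ of $x$ is not comparable with $v$.
Replacing a vertex of a fruit by the vertex where the fruit is attached, we may assume that $w$ lies in $G_t$.
The paths from $x$ to $v$ and from $x$ to $w$ separate at a vertex $x'\ne v,w$.
Since $\Gamma$ is connected and $x'\notin\Gamma$, the vertex $x'$ is alternating on every line from $w$ to $\Gamma$.
Then $w$ is comparable with no vertex of $\Gamma$, a contradiction.
So Lemma~\ref{lem key} applies and proves the claim.

By the claim and \eqref{eq gamma}, $\|T_x-\lambda I\|\leq\kappa/2$ for all vertices $x$ of $G_t$.
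Every vertex of $G$ is a descendant of one of these, so $\|T-\lambda I\|\leq\kappa/2$ by \eqref{eq norm}.
\end{proof}

\subsection{The exact constant}
The passage to infinite graphs follows \cite[Lemma 3.5]{HM25}.
The lower bound refines \cite[Lemma 6.17]{HM25} by using every segment of a line instead of every second one.

\begin{proof}[Proof of Theorem~\ref{thm tree}]
{\bf Upper bound.}
Suppose that $\kappa=\max\{A(G_t)+1,2\}$ is finite, and let $\delta\colon\AG\to\LG$ be a bounded derivation.
Let $F$ consist of the vertices of a finite subtree of $G_t$ with at least two vertices, together with the fruits attached to it.
Such sets form a directed family with union $\mathcal V$.
A path with both ends in $F$ stays in $F$, so $G_F$ is a fruit tree whose underlying tree has alternating number at most $A(G_t)$.
The map $A\mapsto L_F\delta(A)L_F$ is a derivation on $L_F\AG L_F$ with values in $L_F\LG L_F$.
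By Theorem~\ref{thm HM}(a),(d) and Proposition~\ref{prop upper}, it is implemented by some $T^F\in L_F\LG L_F$ with $\|T^F\|\leq\frac\kappa2\|\delta\|$.
Let $T$ be a weak-operator cluster point of the net $(T^F)$.
Then $\delta(L_p)=\delta_T(L_p)$ for all paths $p$.
Hence $K(G)\leq\kappa/2$.

{\bf Lower bound.}
Take a line in $G_t$ with $n$ directed segments, and choose an edge $e_j$ in the $j$-th segment.
Deleting these edges splits $G$ into components $G_0,\ldots,G_n$, where $e_j$ joins $G_{j-1}$ and $G_j$.
Put $Q_j=L_{\mathcal V(G_j)}$.
The edges $e_j$ alternate in direction, so their sources all lie in components whose indices have the same parity.
Let $Q$ be the sum of the $Q_j$ of that parity, and put
\[
T=\sum_{j=0}^njQ_j,\qquad U=\sum_{j=0}^ni^jQ_j.
\]
For $A\in\AG$ and $l\ne j$, the block $Q_lAQ_j$ vanishes unless $l=j\pm1$ and $Q_j\leq Q$.
Therefore
\[
\delta_T(A)=\sum_{j,l}(j-l)Q_lAQ_j=-iU^*(I-Q)AQU,
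\]
and $\|\delta_T\|\leq1$.
By Theorem~\ref{thm HM}(c), every operator in $\LG$ implementing $\delta_T$ is of the form $T-\lambda I$, and so has norm at least $n/2$.
Hence $K(G)\geq(A(G_t)+1)/2$.

Finally, suppose that $G$ has an out-fruit with vertex set $F$.
Let $T=\sum_{u\in F}L_{c_u}$, where $c_u$ is the minimal circle at $u$.
Then $T$ is central in $L_F\AG L_F$, and $L_FA=L_FAL_F$ for all $A\in\AG$.
So $\delta_T(A)=(I-L_F)AT$, and $\|\delta_T\|\leq1$.
The spectrum of $T$ is the closed unit disc, so $\dist(T,\CC I)\geq1$.
Hence $K(G)\geq1$.
\end{proof}

\begin{corollary}\label{cor in-tree}
If $G$ is an in-tree, then every derivation $\delta$ on $\AG$ equals $\delta_T$ for some $T\in\AG$ with $\|T\|\leq\|\delta\|$.
The constant $1$ is optimal for every in-tree that is not a directed path.
\end{corollary}

\begin{proof}
Here $\AG=\LG$ is finite-dimensional.
Each vertex emits at most one edge, so $A(G)\leq1$, with equality unless $G$ is a directed path.
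Apply Theorem~\ref{thm tree}.
\end{proof}

\begin{remark}
The formula of Theorem~\ref{thm tree} fails for $A(G_t)=0$, even without fruits.
If $G$ is a single edge, then $\AG$ is the algebra of upper triangular $2\times2$ matrices.
A contraction $X=(x_{ij})$ in it satisfies $2|x_{12}|\leq2-|x_{11}|^2-|x_{22}|^2$.
For $T=\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$, this gives $\|\delta_T(X)\|=|x_{11}-x_{22}-2x_{12}|\leq\frac52$.
The first row and the second column of $T-\lambda I$ show that $\dist(T,\CC I)\geq\sqrt2$.
So $K(G)>\frac12$.
\end{remark}

\section{Vanishing of the first cohomology groups}\label{sec coh}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop extension}.
Clearly (iii) implies (i), and (i) implies (iv) by Theorem~\ref{thm HM}(e).
Assume (iv), and let $n$ bound the alternating numbers in question.
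It also bounds those of the underlying trees.
By Theorem~\ref{thm HM}(b) and Theorems~\ref{thm tree} and~\ref{thm SC},
\[
K(G)=\sup_\lambda K(G_\lambda)\leq\max\Big\{1,\frac{n+1}2\Big\}.
\]
So (i) and (ii) hold, and (iii) follows from Proposition~\ref{prop continuity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm AG}]
By Theorem~\ref{thm HM}(f) and Theorem~\ref{thm Sakai}, condition (i) says exactly that $H^1(\mathcal A_{G_\lambda},\mathcal A_{G_\lambda})=0$ for every component $G_\lambda$.
Condition (ii) says that all but finitely many of the algebras $\mathcal A_{G_\lambda}$ are commutative.

Assume both conditions.
A derivation on $\AG$ is bounded by Proposition~\ref{prop continuity}.
By Theorem~\ref{thm HM}(b), it is a product of derivations on the summands.
Each of these is inner and all but finitely many are zero, so the product is inner.

Conversely, suppose that $H^1(\AG,\AG)=0$.
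A bounded derivation on one summand extends by zero to $\AG$, so (i) holds.
If infinitely many summands were noncommutative, we could choose an inner derivation of norm one on each of them.
Their product would be a bounded derivation on the $c_0$-sum $\AG$.
Any element implementing it would have infinitely many coordinates of norm at least $\frac12$, which is impossible in $\AG$.
This proves (ii).
\end{proof}

\end{document}
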